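# Optimal heat rectification between two trapped BECs

Claude

*Autonomous unpublished manuscript*

## Abstract

Two dipolar impurities, each immersed in its own Bose-Einstein condensate (BEC), are known to rectify heat under weak periodic driving. We determine the best rectification that periodic driving can produce in this model, at any drive strength and bath coupling. The heat currents of every stable driven harmonic network between the two baths are bounded by those of a rearrangement of bath modes. The two impurities approach every such rearrangement when only their trap frequencies are modulated. Three results follow. First, we obtain the exact trade-off between rectification and driving power. Second, we find the largest forward current of an ideal diode, which in reverse bias exchanges no heat with either bath and consumes no work. For wide bands this current exceeds the quantum limit of static conduction by the factor $1+T_c^2/T_h^2$. Third, a time-symmetric drive, such as the sinusoidal one proposed for this system, needs a power at least linear in the forward current, whereas the optimum is quadratic.

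## 1. Introduction

The thermal diode is a basic element of phononics [1]. A static harmonic network cannot act as one, but a periodically driven network can, as Riera-Campeny *et al.* showed [2]. Charalambous *et al.* [3] brought this mechanism to ultracold gases. They placed two impurities with a dipolar interaction in separate BECs and modulated one trap sinusoidally. Working to second order in the modulation, they found numerically that the system rectifies near two resonant driving frequencies.

Complete blocking of one heat current has been reported for several particular drives. These include modulated springs [2], modulated bath couplings [4], Floquet photonic structures [5, 6] and, recently, driven qubits [7]. The entropy cost of driven rectification has been computed numerically in a fermionic example [8]. A large rectification coefficient is therefore not the difficulty. What these works leave open is how much heat a driven diode can carry, how much work it must consume, and which drives are best.

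The first aim of this paper is to answer these questions for all driven harmonic devices that contact each bath through one coordinate. The second is to show that the two-impurity system of [3] already reaches the resulting limits. We use no weak-driving, weak-coupling, Markov or rotating-wave approximation, and we prove that the drives we construct are stable.

Several ingredients are borrowed. The Floquet expression for the currents is that of [2, 9], which we put in scattering form. The matrix inequality in section 5.1 is a version of the superstochasticity results of [10, 11], and a related inequality limits Gaussian cooling of finitely many modes [12]. The scale of the currents is Pendry's single-channel limit [13]. The ideal diode is a broadband version of a frequency converter at its Carnot point [14]. The construction of the drives uses ideas from symplectic control [15] and Ermakov's parametrization of a modulated trap [16].

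Section 2 introduces the model and section 3 derives its steady-state currents. Section 4 defines the quantities to be optimized. Section 5 contains the results and section 6 concludes. The appendices construct the optimal drives.

## 2. The Model

We set $\hbar=k_B=1$ and scale all masses to one. The Bogoliubov modes of the condensates $\alpha\in\{\mathrm L,\mathrm R\}$ form two baths, initially thermal at temperatures $T_\alpha$. A *device* is a finite network of oscillators with Hamiltonian

$$
H=\tfrac12P\cdot P+\tfrac12X\cdot V(t)X+\sum_\alpha (H_\alpha+x_\alpha B_\alpha),\qquad x_\alpha=u_\alpha(t)\cdot X, \tag{1}
$$

$$
H_\alpha=\int_0^\Lambda \omega\,a_\alpha^\dagger a_\alpha\,d\omega,\qquad B_\alpha=\int_0^\Lambda g_\alpha(\omega)\,(a_\alpha+a_\alpha^\dagger)\,d\omega .
$$

The real symmetric matrix $V$ is bounded and piecewise continuous, and the real vectors $u_\alpha$ are $C^1$. Both have period $\tau=2\pi/\Omega$. We call the drive *time-symmetric* if $V$ and $u_\alpha$ are even about some instant.

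We assume that $g_\alpha\in C^1[0,\Lambda]$ is positive inside the band and vanishes at its ends. This includes the spectral density $g_\alpha^2\propto\omega^4$ of [3], with its sharp edge rounded over an arbitrarily narrow interval.

The *two-impurity system* is the device

$$
X=(x_{\rm L},x_{\rm R}),\qquad V(t)=\begin{pmatrix}v_{\rm L}(t)&\kappa\\ \kappa&v_{\rm R}(t)\end{pmatrix}. \tag{2}
$$

The dipolar coupling $\kappa\neq0$ and the bath couplings are fixed. Only the squared trap frequencies $v_\alpha(t)$ are controlled, and they may take either sign.

## 3. Quantum Langevin equations

Eliminating the baths gives

$$
\ddot X+V X=\sum_\alpha u_\alpha F_\alpha,\qquad F_\alpha=-B_\alpha=\xi_\alpha+\chi_\alpha*x_\alpha . \tag{3}
$$

Here $\chi_\alpha(t)=2\int g_\alpha^2\sin\omega t\,d\omega$ for $t>0$. This kernel is integrable, and $\operatorname{Im}\hat\chi_\alpha(\nu)=\pi\operatorname{sgn}(\nu)\,g_\alpha^2(|\nu|)$. The noises are independent, with symmetrized correlations

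$$
\tfrac12\langle\{\xi_\alpha(t),\xi_\alpha(0)\}\rangle=\int_{-\Lambda}^{\Lambda} g_\alpha^2(|\nu|)\left[n_\alpha(|\nu|)+\tfrac12\right]e^{-i\nu t}d\nu ,
$$

where $n_\alpha(\omega)=(e^{\omega/T_\alpha}-1)^{-1}$.

**Stability.** Let $G(t,t')$ be the block of the full linear propagator that maps $(X,P)$ at time $t'$ to $(X,P)$ at time $t$. A device is *stable* if $G\to0$ as $t-t'\to\infty$ and $\sup_t\int_{-\infty}^t|G(t,t')|\,dt'<\infty$. It then forgets its initial state and reaches the periodic state obtained by applying $G$ to the noise.

**Scattering matrix.** Fix $\nu\in(0,\Omega)$. A *channel* $i=(\alpha,k)$ has signed frequency $\nu_i=\nu+k\Omega$, with $0<|\nu_i|<\Lambda$. There are finitely many channels. We write

$$
\omega_i=|\nu_i|,\quad \sigma_i=\operatorname{sgn}\nu_i,\quad b_i=\sqrt\pi\,g_\alpha(\omega_i),\quad n_i=n_\alpha(\omega_i).
$$

Apply the force $e^{-i\nu_jt}$ at the contact of channel $j$. Let $A_{ij}$ be the amplitude of $e^{-i\nu_it}$ in the response of the contact of channel $i$. Define $Y_{ij}=b_iA_{ij}b_j$ and $S=1+2i\sigma Y$, with $\sigma=\operatorname{diag}(\sigma_i)$.

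For two such responses $X,X'$, the time average of $\overline{X'}\cdot(\ddot X+VX)$ is Hermitian in $(X',X)$. Inserting (3) gives $Y-Y^\dagger=2iY^\dagger\sigma Y$. Hence

$$
S^\dagger\sigma S=\sigma,\qquad S\sigma S^\dagger=\sigma , \tag{4}
$$

where the second identity follows from the first in finite dimension.

If the drive is even in $t$, the average of $X'(-t)\cdot(\ddot X+VX)(t)$ is symmetric in $(X',X)$, which gives $A_{ij}=A_{ji}$. A shift of the time origin changes only phases. Thus $|S_{ij}|=|S_{ji}|$ for every time-symmetric drive.

**Heat currents.** The current $J_\alpha$ is the long-time average of $-d\langle H_\alpha\rangle/dt$. Since $\dot H_\alpha=-x_\alpha\dot B_\alpha$, it equals the mean power $\langle\dot x_\alpha F_\alpha\rangle$. For the force $e^{-i\nu_jt}$ this power is

$$
\mathbf 1_{j\in\alpha}\,\nu_j\operatorname{Im}A_{jj}-\sum_{i\in\alpha}\omega_ib_i^2|A_{ij}|^2=\frac1{4b_j^2}\sum_{i\in\alpha}\omega_i\left(\delta_{ij}-|S_{ij}|^2\right).
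$$

Weighting it with the noise spectrum $b_j^2(n_j+\frac12)/\pi$ yields

$$
J_\alpha=\int_0^\Omega\frac{d\nu}{4\pi}\sum_{i\in\alpha}\omega_i\Big[n_i+\tfrac12-\sum_j|S_{ij}|^2\big(n_j+\tfrac12\big)\Big]. \tag{5}
$$

By complex conjugation, the rows with $\sigma_i=1$ and those with $\sigma_i=-1$ contribute equally to the integral.

## 4. Heat current control between the BECs

### 4.1. Rectification and work

Fix $T_h>T_c$ and put $\theta=T_h/T_c$. Let $n_h,n_c$ be the two Bose functions, and set $m=n_h+n_c$ and $d=n_h-n_c$. Forward bias (f) means $(T_{\rm L},T_{\rm R})=(T_h,T_c)$. Reverse bias (r) exchanges the temperatures and keeps the drive.

In each bias the drive supplies the mean power $W^{\rm f,r}=-J_{\rm L}^{\rm f,r}-J_{\rm R}^{\rm f,r}$. We define

$$
W=W^{\rm f}+W^{\rm r},\qquad D_\alpha=J_\alpha^{\rm f}+J_\alpha^{\rm r},
$$

so that $W=-D_{\rm L}-D_{\rm R}$.

We orient the diode so that it removes the current $J=J_{\rm L}^{\rm f}>0$ from the left BEC when that BEC is hot, and shields it when it is cold, $|J_{\rm L}^{\rm r}|\le J$. The rectification coefficient of [2, 3] is then $\mathcal R=D_{\rm L}/J$, and $\mathcal R=1$ means $J^{\rm r}_{\rm L}=0$.

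The relevant energy fluxes are

$$
E_{h,c}=\int_0^\infty\omega\,n_{h,c}\frac{d\omega}{2\pi}=\frac{\pi T_{h,c}^2}{12},\qquad E=E_h+E_c,\qquad J_Q=E_h-E_c .
$$

Here $J_Q$ is the quantum limit for static conduction through one channel [13].

### 4.2. Rearrangements of modes

Let $\mu$ be the measure $d\omega/2\pi$ on the set of modes $\{\mathrm L,\mathrm R\}\times(0,\Lambda)$. A *plan* is a measure $\rho$ on pairs of modes $(i,j)$ whose two marginals both equal $\mu$ and for which $\int(\omega_i/\omega_j)\,d\rho<\infty$. It describes a process in which outgoing mode $i$ receives the content of incoming mode $j$. Its currents are

$$
J_\alpha[\rho]=\int_{i\in\alpha}\omega_i\,(n_i-n_j)\,d\rho . \tag{6}
$$

## 5. Main Results

The assumptions are the following.

1. The Hamiltonian has the quadratic form (1), with the couplings $g_\alpha$ of section 2.
2. The device is stable. For the drives that we construct this is proved.
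3. No restriction is placed on the amplitude or speed of the drive.

We call a set of currents *attainable* if stable drives of the two-impurity system (2) approach it arbitrarily closely.

### 5.1. Two impurities are optimal

**Theorem 1.**

*(a) For every stable device there is a plan $\rho$ such that $J_\alpha\le J_\alpha[\rho]$ for both baths and all temperatures.*

*(b) For every plan $\rho$, every $T_{\max}$ and every $\varepsilon>0$, there are periodic $v_{\rm L},v_{\rm R}$ such that the two-impurity system is stable and $|J_\alpha-J_\alpha[\rho]|<\varepsilon$ for both baths and all $T_{\rm L},T_{\rm R}\le T_{\max}$.*

So no harmonic network, even with modulated bath couplings, extracts more heat from the baths than the two impurities can. A single drive achieves this comparison in both biases at once.

*Proof.* Part (b) is proved in the appendices. For (a), let $S_+$ be the square block of $S$ between positive-frequency channels, and let $N$ be its size. By (4), $S_+^\dagger S_+\ge1$.

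Take a set $\mathcal J$ of columns and a set $\mathcal I$ of rows of $S_+$. The vectors supported on $\mathcal J$ whose images vanish on $\mathcal I$ form a space of dimension at least $|\mathcal J|-|\mathcal I|$. Since $S_+$ shortens none of them,

$$
\sum_{i\notin\mathcal I,\;j\in\mathcal J}|(S_+)_{ij}|^2\ge|\mathcal J|-|\mathcal I| . \tag{7}
$$

Form a flow network with capacity $1$ from a source to each column $j$, capacity $|S_{ij}|^2$ from column $j$ to row $i$, and capacity $1$ from each row to a sink. By (7), every cut has capacity at least $N$. The max-flow min-cut theorem gives a doubly stochastic matrix $p$ with $p_{ij}\le|S_{ij}|^2$. Choosing the one of least Euclidean norm makes $p$ measurable in $\nu$.

Define $\rho$ by $\int f\,d\rho=\int_0^\Omega\frac{d\nu}{2\pi}\sum_{ij}p_{ij}f(i,j)$. Both of its marginals are $\mu$. By (4), $\sum_j|S_{ij}|^2\ge1$. For $\sigma_i=1$, the bracket in (5) is therefore at most $n_i-\sum_jp_{ij}n_j$, and so $J_\alpha\le J_\alpha[\rho]$. Finally, $J_\alpha$ is finite and $n_j$ is comparable to $1/\omega_j$, so $\int(\omega_i/\omega_j)\,d\rho<\infty$. ∎

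### 5.2. The work needed for rectification

For $\gamma\ge1$ define

$$
\phi_{\rm L}(\omega)=\frac{\omega+\min(\gamma\omega,\Lambda)}2,\qquad \phi_{\rm R}(\omega)=\frac{\omega+\omega/\gamma}2,
$$

$$
D_\alpha(\gamma)=\int_0^\Lambda\omega\,\big[m(\omega)-m(\phi_\alpha(\omega))\big]\frac{d\omega}{2\pi}.
$$

**Theorem 2.**

*(a) Every stable device with $D_{\rm L}\ge D_{\rm L}(\gamma)$ has $W\ge-D_{\rm L}(\gamma)-D_{\rm R}(\gamma)$. Simultaneous equality is attainable.*

*(b) For every $\Lambda$, a stable diode obeys $\mathcal RJ<E$ and*

$$
\boxed{\,W\ \ge\ 2\left(\sqrt E-\sqrt{E-\mathcal RJ}\right)^2.} \tag{8}
$$

*For every $0<J\le J_Q$ and $0\le\mathcal R\le1$, these values and equality in (8) are attainable together, up to errors that vanish exponentially in $\Lambda/T_h$.*

*Proof.* (a) Give an outgoing mode the weight $w_i=\gamma\omega_i$ in L and $w_i=\omega_i$ in R. For a plan,

$$
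\gamma D_{\rm L}+D_{\rm R}=\int w_i\,m(\omega_i)\,d\mu-\int w_i\,m(\omega_j)\,d\rho .
$$

The last integral is the integral over $y,z>0$ of

$$
\rho\{w_i>y,\ m(\omega_j)>z\}\ \ge\ \big[\mu\{m>z\}-\mu\{w\le y\}\big]_+ .
$$

Equality holds for all $y,z$ when $\omega_j$ increases with $w_i$, as in the Hardy–Littlewood rearrangement inequality. The marginals then fix $2\omega_j=\min(w_i/\gamma,\Lambda)+\min(w_i,\Lambda)$, that is, $\omega_j=\phi_\alpha(\omega_i)$. Drawing $j$ equally from the two baths defines such a plan.

By Theorem 1(a), every stable device thus has $\gamma D_{\rm L}+D_{\rm R}\le\gamma D_{\rm L}(\gamma)+D_{\rm R}(\gamma)$. The bound follows from $W=(\gamma-1)D_{\rm L}-(\gamma D_{\rm L}+D_{\rm R})$. Theorem 1(b) gives attainability.

(b) Extend any plan by the identity above $\Lambda$, and apply the same argument with $\Lambda=\infty$. With $s=2/(1+\gamma)\in(0,1]$, we have $\phi_{\rm L}=\omega/s$ and $\phi_{\rm R}=\omega/(2-s)$. Therefore

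$$
D_{\rm L}(\gamma)=E(1-s^2),\qquad -D_{\rm L}(\gamma)-D_{\rm R}(\gamma)=2E(1-s)^2 .
$$

Equation (6) shows that $D_{\rm L}<E$, so we may choose $s^2=1-\mathcal RJ/E$. This gives (8).

To reach prescribed $J$ and $\mathcal R$, we use the fact that $m(\omega_j)$ does not depend on the bath of $j$. Still with $\Lambda=\infty$, feed the outgoing L mode at $\omega$ from frequency $\omega/s$, taken from L with probability $\lambda$ and from R otherwise. This uses fractions $s\lambda$ and $s(1-\lambda)$ of the incoming modes. Send the remaining ones, of total density $2-s$, from $\omega'$ to the outgoing R mode at $(2-s)\omega'$. This plan saturates (8) for every $\lambda\in[0,1]$, and

$$
E_h-J_{\rm L}^{\rm f}=s^2[\lambda E_h+(1-\lambda)E_c],\qquad E_c-J_{\rm L}^{\rm r}=s^2[\lambda E_c+(1-\lambda)E_h].
$$

The target values of the left-hand sides are $E_h-J$ and $E_c+(1-\mathcal R)J$. They sum to $s^2E$, and both lie in $[E_c,E_h]$. Their ratio is therefore in $[E_c/E_h,E_h/E_c]$, so a suitable $\lambda$ exists.

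For finite $\Lambda$, delete all pairs that involve a frequency above $\Lambda$. Equal masses of incoming and outgoing modes are left unmatched, and we match them arbitrarily. Every deleted or added pair has $\omega_j>\Lambda/2$ and $\omega_i\le2\omega_j$. The currents thus change by at most a constant times $\int_{\Lambda/2}^\infty\omega n_h\,d\omega$. Theorem 1(b) completes the proof. ∎

### 5.3. The ideal diode

At $\mathcal R=1$ the drive may still heat the right BEC in reverse bias. An ideal diode must satisfy the stronger condition $J_{\rm L}^{\rm r}=J_{\rm R}^{\rm r}=0$, which also implies $W^{\rm r}=0$. Define

$$
J_*=\int_0^{\Lambda/\theta}\omega\,[n_h(\omega)-n_c(\theta\omega)]\frac{d\omega}{2\pi}
\ \xrightarrow{\ \Lambda\to\infty\ }\ \frac{\pi}{12}\Big(T_h^2-\frac{T_c^4}{T_h^2}\Big)=\Big(1+\frac{T_c^2}{T_h^2}\Big)J_Q . \tag{9}
$$

**Theorem 3.** *Suppose that along a sequence of stable devices both reverse currents tend to zero, while the forward current and power converge to $J$ and $W^{\rm f}$. Then*

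$$
J\le J_*,\qquad W^{\rm f}\ge(T_h/T_c-1)\,J .
$$

*For every $J\in[0,J_*]$, an ideal diode with $W^{\rm f}=(T_h/T_c-1)J$ is attainable.*

*Proof.* Take the plans given by Theorem 1(a). They have fixed mass on a set with compact closure, so a subsequence converges weakly to a measure $\rho$ with the same marginals. The function $\omega_in_j$, set to zero where $\omega_i=0$, is nonnegative and lower semicontinuous. Hence each current of $\rho$ is at least the corresponding limiting current. In particular $J^{\rm r}_\alpha[\rho]\ge0$, and $\rho$ is a plan.

The entropy $\mathsf s(n)=(1+n)\ln(1+n)-n\ln n$ is strictly concave, and $\mathsf s'(n_i)=\omega_i/T_i$. Also $\mathsf s(n_i)$ is $\mu$-integrable. In reverse bias,

$$
0\le\sum_\alpha\frac{J^{\rm r}_\alpha[\rho]}{T_\alpha}=\int\mathsf s'(n_i)(n_i-n_j)\,d\rho\le\int[\mathsf s(n_i)-\mathsf s(n_j)]\,d\rho=0 .
$$

Equality forces $n_i=n_j$ almost everywhere in reverse bias. So $\rho$ either leaves a mode in place, or connects an L mode at $\omega<\Lambda/\theta$ with the R mode at $\theta\omega$. The two marginals on L agree, so the same fraction $q(\omega)\in[0,1]$ of L modes is connected in each direction. Consequently,

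$$
J_{\rm L}^{\rm f}[\rho]=\int_0^{\Lambda/\theta}q(\omega)\,\omega\,[n_h(\omega)-n_c(\theta\omega)]\frac{d\omega}{2\pi}\le J_*,\qquad J_{\rm R}^{\rm f}[\rho]=-\theta J_{\rm L}^{\rm f}[\rho].
$$

It follows that $J\le J_*$ and $\lim J_{\rm R}^{\rm f}\le-\theta J$, which are the two bounds.

Conversely, the constant $q=J/J_*$ defines a plan of this form, which uses a fraction $q/\theta$ of the R modes. Its reverse currents vanish, and Theorem 1(b) applies. ∎

### 5.4. Time-symmetric drives are not optimal

**Theorem 4.** *Fix $\Lambda$ and $\mathcal R\in(0,1]$.*

*(a) Every stable diode with a time-symmetric drive obeys*

$$
W\ge\frac{\mathcal R^2}{2-\mathcal R}\,\frac JK,\qquad K=\Big(1+\frac\Lambda{T_c}\Big)\frac{T_h+T_c}{T_h-T_c}. \tag{10}
$$

*(b) Without this symmetry, all sufficiently small $J>0$ are attainable with $W=O(J^2)$.*

The order in (b) is optimal, since (8) implies $W\ge\mathcal R^2J^2/2E$. Part (a) covers the drive of [3] at any amplitude and frequency. At equal current and rectification, that drive needs more work than the optimum by a factor that diverges at least as $1/J$.

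*Proof.* (a) Using (4), the bracket in (5) equals

$$
\sum_{\sigma_j=\sigma_i}|S_{ij}|^2(n_i-n_j)-\sum_{\sigma_j\ne\sigma_i}|S_{ij}|^2(n_i+n_j+1).
$$

Since $|S_{ij}|=|S_{ji}|$, the currents are sums over unordered pairs of channels, with nonnegative weights. Put $\Delta=J_{\rm L}^{\rm f}-J_{\rm L}^{\rm r}$. We show that the contribution of each pair satisfies

$$
KW\ge2\lambda D_{\rm L}-\lambda^2\Delta\qquad(0\le\lambda\le1). \tag{11}
$$

A pair with opposite signs, or a pair within one bath, contributes a nonpositive amount to every current. For such a pair $W\ge0$ and $|\Delta|\le-D_{\rm L}$, so (11) holds.

Each remaining pair converts between L at $\omega$ and R at $\omega'$. Per unit weight it contributes

$$
D_{\rm L}=\omega[m(\omega)-m(\omega')],\quad \Delta=\omega[d(\omega)+d(\omega')],\quad W=(\omega'-\omega)[m(\omega)-m(\omega')].
$$

A Bose function obeys $-\omega n'\le(1+\omega/T)\,n$, so $\omega^{1+\Lambda/T_c}m(\omega)$ is nondecreasing on the band. Moreover $n_h\ge\theta n_c$, so $m\le d\,(\theta+1)/(\theta-1)$. With $\omega_<=\min(\omega,\omega')$, Bernoulli's inequality now gives

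$$
\omega\,|m(\omega)-m(\omega')|\le\Big(1+\frac\Lambda{T_c}\Big)|\omega-\omega'|\,m(\omega_<)\le K|\omega-\omega'|\,d(\omega_<).
$$

Thus $D_{\rm L}^2\le KW\Delta$, and (11) follows from the arithmetic-geometric mean inequality.

Summing (11) over all pairs and choosing $\lambda=D_{\rm L}/\Delta=\mathcal R/(2-\mathcal R)$ gives (10).

(b) Fix $a\in(0,\Lambda)$ and a small shift $e>0$. On the interval $(a,\Lambda)$, move the content of the L modes down by $e$ and that of the R modes up by $e$. Close the loop at unchanged frequency, from L to R on $(a,a+e)$ and from R to L on $(\Lambda-e,\Lambda)$. Up to terms $O(e^2)$, equation (6) gives

$$
D_{\rm L}=-D_{\rm R}=\frac e{2\pi}\int_a^\Lambda\omega|m'|\,d\omega,\qquad
J_{\rm L}^{\rm r}=\frac e{2\pi}\Big[\int_a^\Lambda\omega|n_c'|\,d\omega-\Lambda d(\Lambda)\Big].
$$

Hence $W=O(e^2)$. Since $\omega|n_c'|\sim T_c/\omega$ at low frequency, we can fix $a$ so that the last bracket is positive.

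Now exchange a fraction of the L and R modes below $a$ at equal frequencies. This lowers $J_{\rm L}^{\rm r}$ and leaves $D_{\rm L}$ and $W$ unchanged. A fraction $O(e)$ sets the rectification coefficient to $\mathcal R$. Then $J=D_{\rm L}/\mathcal R$ is continuous in $e$ and of exact order $e$, and Theorem 1(b) applies. ∎

## 6. Conclusions

Within the quantum Brownian model of two impurities in two BECs, we have found the best performance of a driven thermal diode. Equations (8) and (9) give it in closed form for wide bands. Theorems 2(a) and 3 give the corresponding exact limits for any bandwidth. Two modulated traps reach these limits, and no larger harmonic network improves on them. At small currents, reaching them requires a drive that breaks time-reversal symmetry.

The upper bounds hold however the drive is implemented. Attainability is a statement about the quadratic model. Our drives become strong and fast as the error decreases, and they transiently invert the traps. We have not shown that they keep the impurities in the region where the coupling to a real condensate is linear. The optimum under a bound on the modulation amplitude remains open, as does the best constant in (10).

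## Appendix A. From a plan to a permutation

Appendices A to C prove Theorem 1(b). All estimates are uniform in $T_{\rm L},T_{\rm R}\le T_{\max}$.

**Low frequencies.** Let $Z$ be the set of modes with $\omega<\delta$. Keep $\rho$ on $Z^c\times Z^c$ and use the identity on $Z$. The unmatched outgoing and incoming modes in $Z^c$ form two measures of equal mass. We match them by their normalized product.

We have $n_j\le T_{\max}/\omega_j$. Each unmatched outgoing mode was formerly fed from below $\delta$ and is now fed from above $\delta$. The currents therefore change by at most

$$
T_{\max}\Big[\mu(Z)+2\int_{i\in Z\text{ or }j\in Z}\frac{\omega_i}{\omega_j}\,d\rho\Big],
$$

which tends to zero with $\delta$. Fix $\delta$ small.

**Windows.** Divide $[\delta,\Lambda)$ in each bath into equal small cells. The normalized masses that the plan gives to pairs of cells form a doubly stochastic matrix. By Birkhoff's theorem it is approximated, for large $Q$, by $Q^{-1}$ times a nonnegative integer matrix with all row and column sums equal to $Q$.

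Cut each cell into $Q$ windows $w$ of width $\ell$ and centre $\omega_w$. The integer matrix then defines a permutation $w\mapsto w'$ of the windows. By uniform continuity of $\omega_in_j$ above $\delta$, we can make

$$
\frac\ell{2\pi}\sum_{w\in\alpha}\omega_w\,(n_w-n_{w'}) \tag{A1}
$$

arbitrarily close to $J_\alpha[\rho]$, with $\ell$ arbitrarily small.

**Wave packets.** Choose the driving frequency $\Omega=\ell/(1+\eta)$, with $\eta>0$ small. In each window take a real, smooth, compactly supported $f_w$ with $\sum_kf_w(\omega+k\Omega)^2=1/\Omega$. To obtain it, normalize any bump function that is positive on an interval longer than $\Omega$. The functions $e^{-ik\omega\tau}f_w$, over all $w$ and all $k\in\mathbb Z$, are orthonormal.

## Appendix B. Permuting bath modes with the two traps

The Heisenberg equations are linear, so we work with their propagators on the phase space $\mathbb C^2\oplus L^2\oplus L^2$. Its points are $z=(c_{\rm L},c_{\rm R},a_{\rm L},a_{\rm R})$, with $c_\alpha=(x_\alpha+ip_\alpha)/\sqrt2$. Write $(h,z)=\operatorname{Re}\langle h,z\rangle$.

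Let $\mathcal D=\mathbb C^2\oplus H^1_0\oplus H_0^1$, with Sobolev norm $\|\cdot\|$. The real-linear operators $L=\sum_rf_r\,(h_r,\cdot)$ with $f_r,h_r\in\mathcal D$ and finite norm

$$
\|L\|_*=\inf\sum_r\|f_r\|\,\|h_r\|
$$

form a Banach algebra $\mathcal K$.

Put $\Phi_\alpha(f)=2(f,a_\alpha)$. In the interaction picture of the baths, $B_\alpha(t)=\Phi_\alpha(g_\alpha e^{i\omega t})$. The generator of the dynamics then lies in $\mathcal K$. Propagators lie in $1+\mathcal K$ and depend continuously on the generator in $L^1(dt;\mathcal K)$.

For a time interval $I$, let $\mathcal A(I)$ be the $\|\cdot\|_*$-closure of the set of propagators over $I$ produced by all choices of $v_{\rm L},v_{\rm R}$. Let $\mathcal A=\bigcap_I\mathcal A(I)$. It is closed, and subdividing $I$ shows that it is closed under products. We denote the time-one flow of a quadratic Hamiltonian $h$ by $[h]$.

**(i) Rotations.** For each impurity take a smooth $r(t)\in(0,1]$ that equals $1$ near the ends of $I$. Set $v=r^{-4}-\ddot r/r$ and $\varphi(t)=\int^t r^{-2}dt'$, starting from the left end of $I$. The uncoupled motion is

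$$
x(t)=r(t)\,[x_0\cos\varphi(t)+p_0\sin\varphi(t)],
$$

which over $I$ is a rotation by the total angle $\varphi$.

Let $r$ equal a small constant outside short end layers. Varying that constant gives any angle modulo $2\pi$, with $\int r\,dt$ arbitrarily small. In the interaction picture of this motion, the bath and dipolar terms have a generator of norm $O(r_{\rm L}+r_{\rm R})$. Hence all independent rotations of the two impurities, including the identity, belong to $\mathcal A$.

**(ii) Squeezing.** A pulse $v_\alpha=2y/\epsilon$ of duration $\epsilon\to0$, followed by the identity, gives $[yx_\alpha^2]\in\mathcal A$ for all real $y$. These maps and the rotations generate all single-impurity symplectic maps.

**(iii) Couplings.** Conjugate an evolution of duration $\epsilon$ with $v_\alpha=0$, starting at an interior time $t_0$ of $I$, by the maps $(x_\alpha,p_\alpha)\to(s_\alpha x_\alpha,p_\alpha/s_\alpha)$. Its Hamiltonian becomes

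$$
\sum_\alpha\Big[\frac{p_\alpha^2}{2s_\alpha^2}+s_\alpha x_\alpha B_\alpha(t)\Big]+\kappa s_{\rm L}s_{\rm R}\,x_{\rm L}x_{\rm R}.
$$

We let $s\to\infty$ in two ways.

- With $s_{\rm L}=\pm s$, $s_{\rm R}=s$ and $\epsilon\propto s^{-2}$, only the dipolar term survives. So $[yx_{\rm L}x_{\rm R}]\in\mathcal A$ for all real $y$.
- With $s_{\rm L}=\pm s$, $s_{\rm R}=s^{-1/4}$ and $\epsilon\propto s^{-1}$, only the left bath term survives. So $[yx_{\rm L}B_{\rm L}(t_0)]\in\mathcal A(I)$ for all real $y$. The same holds for R.

**(iv) Arbitrary bath modes.** The commutator of $\Phi_\alpha(f)$ and $\Phi_\alpha(f')$ is a number. The product $[x_\alpha\Phi_\alpha(f)][x_\alpha\Phi_\alpha(f')]$ therefore equals $[x_\alpha\Phi_\alpha(f+f')]$ up to a factor $[yx_\alpha^2]$, which (ii) cancels. Thus $[x_\alpha\Phi_\alpha(f)]\in\mathcal A(I)$ for every $f$ in the closed real span of the functions $g_\alpha e^{i\omega t}$, $t\in I$.

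This span contains every complex $f\in C_c^\infty(0,\Lambda)$. To see this, extend $F=f/g_\alpha$ by $F(-\omega)=\overline{F(\omega)}$. Differentiating in $t$ shows that the closed complex span of the $e^{i\omega t}$ in $H^1(-\Lambda,\Lambda)$ contains $e^{i\omega t_0}$ times every polynomial. It is therefore the whole space. By the symmetry of $F$, the coefficients of an approximation to $F$ may be replaced by their real parts. Multiplying by $g_\alpha$ proves the claim.

Since $I$ was arbitrary, $[x_\alpha\Phi_\alpha(f)]\in\mathcal A$.

**(v) Exchanges.** Conjugation by rotations replaces $x_\alpha$ by $p_\alpha$ in (iii) and (iv). By the Trotter formula, $\mathcal A$ then contains the flows generated by

$$
x_\alpha\Phi_\alpha(if_w)-p_\alpha\Phi_\alpha(f_w)\quad(w\in\alpha),\qquad x_{\rm L}p_{\rm R}-p_{\rm L}x_{\rm R}.
$$

These are beam splitters. A quarter turn exchanges $c_\alpha$ with the mode $f_w$, or $c_{\rm L}$ with $c_{\rm R}$, up to a sign that a rotation removes. These transpositions generate all permutations of the finite set $\{c_{\rm L},c_{\rm R},f_w\}$. Every such permutation, extended by the identity on the orthogonal complement, thus belongs to $\mathcal A([0,\tau])$.

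## Appendix C. Stability and currents

Let $\Pi$ be the permutation that moves the content of $f_{w'}$ to $f_w$, except that one of these moves is routed through the impurities, $f_{w'}\to c_{\rm L}\to c_{\rm R}\to f_w$. By Appendix B, there is a drive whose interaction-picture propagator $\Gamma$ over $[0,\tau]$ satisfies $\|\Gamma-\Pi\|_*\le\zeta$, with $\zeta$ arbitrarily small. We repeat this drive periodically.

Let $U$ multiply the bath amplitudes by $e^{-i\omega\tau}$. The true and ideal one-period maps are $M=U\Gamma$ and $M_0=U\Pi$. Their difference $L=M-M_0$ has $\|L\|_*=O(\zeta)$.

**The ideal map.** For $h,f\in H^1_0$, the $\Omega$-periodization of $\bar hf$ lies in $H^1$ of the circle. Its Fourier coefficients are absolutely summable, so

$$
\sum_{k\in\mathbb Z}|\langle h,U^kf\rangle|\le C_0\|h\|\|f\| .
$$

In particular, vectors in $\mathcal D$ have $\ell^1$ coefficients in the orthonormal set $\{c_{\rm L},c_{\rm R},U^kf_w\}$.

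The map $M_0$ permutes this set with no finite orbit, and it equals $U$ on the orthogonal complement. For a permutation with no finite orbit, the sum over $k$ of the moduli of the matrix elements is at most the product of the two $\ell^1$ norms. On the complement, the matrix element is that of $U^k$ on the whole bath space minus that of $U^k$ on the span of the packets, which $U$ also permutes with no finite orbit. Altogether,

$$
\sum_{k\ge0}|(h,M_0^kf)|\le C\|h\|\|f\|\qquad(h,f\in\mathcal D). \tag{C1}
$$

**Stability.** We use the identity

$$
M^k=M_0^k+\sum_{l=0}^{k-1}M^lLM_0^{k-1-l}. \tag{C2}
$$

Let $C_N$ be the best constant in (C1) with $M$ in place of $M_0$ and the sum restricted to $k\le N$. Then (C2) gives $C_N\le C+CC_N\|L\|_*$. Once $C\|L\|_*\le\frac12$, the bound (C1) therefore holds for $M$ with constant $2C$.

For $t-t'>\tau$, each entry of $G(t,t')$ has the form $(h,M^kf)$. Here $k$ counts the complete periods in between, and $h,f$ depend only on $t,t'$ modulo $\tau$ and range over a compact subset of $\mathcal D$. So $G$ decays and is uniformly integrable in the sense of section 3. The drive is stable.

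**Comparison of currents.** By stability we may start the impurities in the vacuum of $c_\alpha$. Let $\hat z$ denote the initial operators.

The map $M_0$ is unitary, and it acts by phases on frequencies below $\delta$. All other initial occupations are at most $T_{\max}/\delta$. Also $|h(\omega)|^2\le\omega\|h\|^2$ for $h\in H_0^1$, which controls the divergence of $n$ at zero frequency. Hence the root mean square of $(h,M_0^k\hat z)$ is $O(\|h\|)$, uniformly in $k$. By (C2) and the bound (C1) for $M$, the root mean square of $(h,(M^k-M_0^k)\hat z)$ is $O(\zeta\|h\|)$, again uniformly in $k$.

Write $\Gamma=1+L_1$, and let $\omega_\alpha$ denote multiplication by $\omega$ on bath $\alpha$ and by zero elsewhere. This is a bounded operator on $\mathcal D$. The energy that bath $\alpha$ loses in one period is the symmetrically ordered quadratic form

$$
H_\alpha(z)-H_\alpha(\Gamma z)=-2(z,\omega_\alpha L_1z)-(L_1z,\omega_\alpha L_1z).
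$$

Its coefficient operator lies in $\mathcal K$ and depends continuously on $\Gamma$. The true and ideal mean heats thus differ by $O(\zeta)$ in every period.

**The ideal currents.** Let $A_w$ and $A_w'$ be the amplitudes of $f_w$ before and after $\Pi$ acts. The energy in window $w$ changes by

$$
\omega_w\big(|A_w'|^2-|A_w|^2\big)+2\big((A_w'-A_w)(\omega-\omega_w)f_w,\,a\big)+|A_w'-A_w|^2\!\int(\omega-\omega_w)f_w^2\,d\omega .
$$

At fixed $\delta$, the last two terms have mean $O(\ell)$. Each period brings a fresh thermal packet, so after the first two periods

$$
\langle|A_w|^2\rangle=n_w+\tfrac12+O(\ell),\qquad \langle|A_w'|^2\rangle=n_{w'}+\tfrac12+O(\ell).
$$

There are $O(1/\ell)$ windows and $1/\tau=\ell/[2\pi(1+\eta)]$. The ideal current is therefore (A1) divided by $1+\eta$, up to an error $O(\ell)$.

Choosing in turn $\delta$, the cell size, $\ell$ and $\eta$, and finally $\zeta$ small enough proves Theorem 1(b). ∎

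## References

[1] N. Li, J. Ren, L. Wang, G. Zhang, P. Hänggi and B. Li, Rev. Mod. Phys. **84**, 1045 (2012).

[2] A. Riera-Campeny, M. Mehboudi, M. Pons and A. Sanpera, Phys. Rev. E **99**, 032126 (2019).

[3] C. Charalambous, M. A. Garcia-March, M. Mehboudi and M. Lewenstein, *Heat current control in trapped BEC*, arXiv:1905.02016.

[4] M. Carrega, L. M. Cangemi, G. De Filippis, V. Cataudella, G. Benenti and M. Sassetti, *Engineering dynamical couplings for quantum thermodynamic tasks*, arXiv:2109.11510.

[5] L. J. Fernández-Alcázar, R. Kononchuk, H. Li and T. Kottos, *Extreme non-reciprocal near-field thermal radiation via Floquet photonics*, arXiv:2006.12200.

[6] R. Yu and S. Fan, *Time-modulated near-field radiative heat transfer*, arXiv:2310.08692.

[7] A. Rehman, M. T. Naseem and A. Z. Chaudhry, *Engineering a quantum thermal diode with Floquet driving*, arXiv:2607.25678.

[8] A. M. Lacerda, A. Purkayastha, M. Kewming, G. T. Landi and J. Goold, *Quantum thermodynamics with fast driving and strong coupling via the mesoscopic leads approach*, arXiv:2206.01090.

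[9] N. Freitas and J. P. Paz, Phys. Rev. E **95**, 012146 (2017).

[10] L. Elsner and S. Friedland, Linear Algebra Appl. **220**, 161 (1995).

[11] R. Bhatia and T. Jain, J. Math. Phys. **56**, 112201 (2015).

[12] W.-H. Png, X. Hu and V. Scarani, *Sub-bath cooling in bosonic systems: Gaussian constraints and non-Gaussian enhancements*, arXiv:2512.10703.

[13] J. B. Pendry, J. Phys. A **16**, 2161 (1983).

[14] H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. **2**, 262 (1959).

[15] M. G. Genoni, A. Serafini, M. S. Kim and D. Burgarth, Phys. Rev. Lett. **108**, 150501 (2012).

[16] X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Guéry-Odelin and J. G. Muga, Phys. Rev. Lett. **104**, 063002 (2010).
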